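\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\xx}{\mathfrak x}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Every finite set is a set of depths]
{Every finite set is the set of depths of a bigraded Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murai and Hibi showed that the depths of the standard graded algebras
with a fixed Hilbert function form an interval. We show that no
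restriction survives when there are two groups of variables. For every
finite nonempty set $D$ of nonnegative integers and every field, there
is a Hilbert function on a standard bigraded polynomial ring whose set
of depths is exactly $D$. The same holds for $\ZZ$-gradings with two
weights. If $0\notin D$, it also holds for the prime ideals of a
weighted polynomial ring. In the standard grading, arbitrarily long gaps
occur among smooth complex projective varieties.
\end{abstract}

\section*{Introduction}

Let $A$ be a polynomial ring over a field $K$, graded by $\NN^r$ so that
every variable has nonzero degree. All ideals are homogeneous. We say
that an ideal $I$ \emph{has Hilbert function} $H$ if
$\dim_K(A/I)_\alpha=H(\alpha)$ for all $\alpha\in\NN^r$, and we put
\[
\cA_H=\{\depth A/I : I\neq A \text{ has Hilbert function } H\}.
\]
For the standard grading, Murai and Hibi \cite{MH} proved that a nonempty
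$\cA_H$ is a single number or an interval $\{0,1,\dots,b\}$. Their proof
uses lexsegment ideals and regular sequences of linear forms.

For other gradings both tools are missing. Substitutes for lexsegment
ideals are studied in \cite{ACD} for bigradings and in \cite{DS} for
weights. They need not have extremal Betti numbers
\cite[Example 3.14]{MS}, and the multigraded Hilbert scheme of \cite{HS}
can be disconnected even for a standard bigrading \cite{CR}. Depth has
been studied for points in products of projective spaces \cite{VT} and
for modules with a given multigraded Hilbert series \cite{KMU}. As far
as we know, it had not been determined which sets $\cA_H$ occur, or
whether they can have gaps.

We prove that all finite nonempty sets occur. Let $D\subset\NN$ be such
a set.
\begin{itemize}
\item[(i)] One has $D=\cA_H$ for a Hilbert function $H$ on a standard
bigraded polynomial ring (Theorem \ref{main}).
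\item[(ii)] One has $D=\cA_H$ for a Hilbert function $H$ on a
$\ZZ$-graded polynomial ring whose variables have two different degrees
(Corollary \ref{weights}).
\item[(iii)] If $0\notin D$, then $D$ is the set of depths of the prime
ideals with some Hilbert function in a weighted polynomial ring
(Theorem \ref{primes}).
\end{itemize}
By \cite{MH}, one group of variables is not enough in (i) or (ii). These
results are in the spirit of the theorem of H\`a, Nguyen, Trung and
Trung \cite{HNTT} that every convergent function is the depth function
of the powers of an ideal. Here, however, one has to control all ideals
with the given Hilbert function, rather than construct one ideal.

Section 1 classifies the ideals with one special Hilbert function, for
which the depth is either a prescribed number or large. Section 2 nests
these ideals inside one another. Section 3 passes to $\ZZ$-gradings.
There we also find gaps for any two weights neither of which divides the
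other, and for smooth varieties in the standard grading. We do not
decide whether gaps occur among all standard graded domains, or among
all local rings, with a given Hilbert function.

\section{Split and degenerate ideals}

We first record that a Hilbert function is controlled by finitely many
degrees. This is a form of the existence of supportive sets
\cite[Section 3]{HS}. Write $|\alpha|$ for the sum of the coordinates of
$\alpha\in\NN^r$, and call it the total degree.

\begin{Lemma}\label{finite}
Let $H$ be the Hilbert function of an ideal of $A$. For all large $N$
the following holds. If the Hilbert function of an ideal $J$ agrees with
$H$ in total degrees at most $N$, then $J$ contains an ideal which has
Hilbert function $H$ and is generated in total degrees at most $N$.
\end{Lemma}

\begin{proof}
Suppose that there is a counterexample $J_N$ for infinitely many $N$,
and fix a monomial order. There are only finitely many monomials of
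bounded total degree. Hence a diagonal argument gives a monomial ideal
$M$ such that, for each $e$, infinitely many of the ideals $\ini(J_N)$
agree with $M$ in total degrees at most $e$. In particular $M$ has
Hilbert function $H$.

Let $M$ be generated in total degrees at most $e$, and take $N\geq 2e$
such that $\ini(J_N)$ agrees with $M$ up to total degree $2e$. Choose
homogeneous $g_1,\dots,g_s\in J_N$ whose initial monomials are the
minimal generators of $M$. Their $S$-polynomials lie in $J_N$ and have
total degree at most $2e$, so they reduce to zero. By Buchberger's
criterion $(g_1,\dots,g_s)$ has initial ideal $M$. Thus $J_N$ is not a
counterexample.
\end{proof}

In the rest of this section and in Section 2,
\[
A=K[x_1,\dots,x_p,y_1,\dots,y_q],\qquad
\deg x_i=(1,0),\quad \deg y_j=(0,1).
\]
We put $X=A_{(1,0)}$, $Y=A_{(0,1)}$ and $\xx=(x_1,\dots,x_p)$. The two
coordinates of a degree are called the $x$-degree and the $y$-degree.

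\begin{Lemma}\label{gcd}
The Hilbert function of a nonzero ideal $I$ determines the degree of the
greatest common divisor of the elements of $I$.
\end{Lemma}

\begin{proof}
Write $I=fJ$, where $\deg f=(a,b)$ and $J$ is the unit ideal or has
height at least $2$. The Hilbert series of the module $I$ has
denominator $(1-s)^p(1-t)^q$ and numerator $Q=s^at^b(1-Q')$, where $Q'$
is the numerator for $A/J$. The module $A/\ini(J)$ has a finite
filtration whose factors are shifts of quotients of $A$ by at least two
variables. Hence $Q'$ vanishes to order at least $2$ at $(1,1)$, and
$(a,b)$ is the gradient of $Q$ at $(1,1)$.
\end{proof}

\begin{Lemma}\label{linear}
Let $U$ be a finite-dimensional vector space, let $P=K[v_1,\dots,v_m]$
be standard graded, and let $W$ be a subspace of $U\otimes P_1$. Suppose
that $W$ generates a submodule of $U\otimes P$ of rank at most $\rho$.
\begin{itemize}
\item[(a)] If $\rho=1$ and $\dim W\geq 2$, then $W=u\otimes V$ for some
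$u\in U$ and some subspace $V\subset P_1$.
\item[(b)] If $\dim W=\rho m$, then $W=U'\otimes P_1$ for some subspace
$U'\subset U$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Write a nonzero element of $W$ as $fu$, where the entries of the
vector $u$ are coprime. Since the rank is one, $W\subset Pu$. If $u$ had
degree one, then $\dim W=1$. So $u$ is constant.

(b) The image of $W$ under evaluation at a point of $K^m$ has dimension
at most $\rho$. Let $U_k$ be the image at the $k$th unit vector. Then
$W\subset\bigoplus_k U_k\otimes v_k$. Counting dimensions, we get
equality and $\dim U_k=\rho$ for all $k$. The image at $(1,\dots,1)$ is
then $U_1+\dots+U_m$, so all $U_k$ coincide.
\end{proof}

Let $p\geq 3$ and $0\leq a\leq q-2$, and put $h=q-a$. Let
$\ell,\ell'\in X$ be linearly independent. Let $\qq$ and $\qq'$ be
ideals, each generated by $h$ linearly independent elements of $Y$. We
call the ideal
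\[
\ell\xx+\ell'\qq
\]
\emph{split}, and the ideal
\[
\ell\xx+\ell\qq'+\ell'\xx\qq
\]
\emph{degenerate}, of level $a$. If $G$ is either of them, then
\begin{equation}\label{trunc}
G \text{ agrees with } (\ell)+\ell'\qq \text{ in all $x$-degrees}\geq 2 .
\end{equation}
In $x$-degree $0$ the ideal $G$ vanishes. In $x$-degree $1$ it is
isomorphic to the ideal $(y_1,\dots,y_h)$ of $K[y]$. Hence all split and
degenerate ideals of level $a$ have the same Hilbert function, which we
denote by $H_a$.

\begin{Proposition}\label{classify}
Every ideal $G$ with Hilbert function $H_a$ is split or degenerate of
level $a$. If $G$ is split, then $\depth A/G\geq\min\{p-1,q\}$. If $G$
is degenerate, then $\depth A/G=a$.
\end{Proposition}

\begin{proof}
The ideal $G\cap K[x]$ of $K[x]$ has the Hilbert function of
$x_1(x_1,\dots,x_p)$. By Lemma \ref{gcd}, applied in $K[x]$, it equals
$\ell(x_1,\dots,x_p)$ for some $\ell\in X$. The part of $G$ of
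$x$-degree $1$ is a submodule of $X\otimes K[y]$ of rank one, and
$\dim G_{(1,1)}=h\geq 2$. By Lemma \ref{linear} (a), $G$ contains
$u\qq'$, where $0\neq u\in X$ and $\qq'$ is generated by $h$ independent
elements of $Y$. If $u\notin K\ell$, then $G$ contains a split ideal,
and hence equals it.

Suppose that $u\in K\ell$. Let a bar denote images in $\bar A=A/(\ell)$.
In $x$-degree $1$ the ideal $G$ agrees with $\ell\qq'$, and in higher
$x$-degrees it contains $(\ell)$. By \eqref{trunc}, the ideal $\bar G$
therefore has the same Hilbert function as
$f\,\bar\xx\,(y_1,\dots,y_h)$, where $f$ is a nonzero form of degree
$(1,0)$. Since $p-1\geq2$ and $h\geq2$, Lemma \ref{gcd} gives
$\bar G=\bar\ell'J$, where $\ell'\in X\setminus K\ell$ and $J$ has the
Hilbert function of $\bar\xx\,(y_1,\dots,y_h)$.

The part of $J$ of $y$-degree $1$ is a submodule of
$Y\otimes K[x]/(\ell)$ of rank $h$, and $\dim J_{(1,1)}=h(p-1)$. By
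Lemma \ref{linear} (b), $J$ contains $\bar\xx\bar\qq$ for an ideal $\qq$
generated by $h$ independent elements of $Y$. Comparing Hilbert
functions, we get $J=\bar\xx\bar\qq$. Thus $G$ is degenerate.

It remains to compute the depth. If $G$ is split, then $G:\ell=\xx$, and
up to a shift there is an exact sequence
\begin{equation}\label{splitseq}
0\to K[y]\to A/G\to \bar A/\bar\ell'\bar\qq\to 0 .
\end{equation}
The outer terms have depths $q$ and $p-1+a$, which gives the stated
bound. If $G$ is degenerate, then $G:\ell=\xx+\qq'$, and we have
\[
0\to A/(\xx+\qq')\to A/G\to \bar A/\bar\ell'\bar\xx\bar\qq\to 0 .
\]
The first term has depth $a$. The ideal $\bar\xx\bar\qq$ is the tensor
product over $K$ of two linear ideals, so its projective dimension is
$(p-2)+(h-1)$. Hence the last term has depth
$(p-1+q)-(p+h-2)=a+1$, and $\depth A/G=a$.
\end{proof}

\begin{Example}
Let $p=3$, $q=2$ and $a=0$. The ideals
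\[
(x_1^2,x_1x_2,x_1x_3,x_2y_1,x_2y_2)
\]
and
\[
x_1(x_1,x_2,x_3,y_1,y_2)+x_2(x_2,x_3)(y_1,y_2)
\]
have Hilbert function $H_0$, and their quotients have depths $2$ and
$0$. Every split ideal gives depth $2$ by \eqref{splitseq}, so
$\cA_{H_0}=\{0,2\}$. This gap does not come from a disconnected Hilbert
scheme. Indeed, for $a=0$ each degenerate ideal is the flat limit, as
$\varepsilon\to0$, of the split ideals
$\ell\xx+(\ell+\varepsilon\ell')\qq$.
\end{Example}

\section{Depth and bigraded Hilbert functions}

A bigraded Hilbert function will be called \emph{admissible} if it is
the Hilbert function of a proper ideal which has height at least $2$ and
contains a nonzero element of $K[x]$. By Lemma \ref{gcd}, every ideal
with an admissible Hilbert function has these properties.

The next proposition places an arbitrary admissible Hilbert function,
behind a common factor, inside a split or degenerate ideal. The shape of
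the construction is suggested by the nested common factors of the
universal lexsegment ideals in \cite{MH}. The point is that the Hilbert
function forces this shape.

\begin{Proposition}\label{nest}
Let $p\geq3$ and $0\leq a\leq q-2$, and let $H'$ be an admissible
Hilbert function on $A'=K[x_3,\dots,x_p,y_1,\dots,y_q]$. Then there is
an admissible Hilbert function $H$ on $A$ with
\[
\cA_H=\{\min\{u,v\} : u\in\cA_{H'},\ v\in\cA_{H_a}\}.
\]
\end{Proposition}

\begin{proof}
Choose $N\geq2$ as in Lemma \ref{finite} for $H_a$. Put
$E(i,j)=\dim A'_{(i,j)}-H'(i,j)$, with $E(i,j)=0$ if $i<0$ or $j<0$, and
define
\[
H(i,j)=H_a(i,j)-E(i-N,j-1).
\]

First, we construct ideals with Hilbert function $H$. Let $G$ be split
or degenerate of level $a$, with data $\ell,\ell',\qq$. Put $B=A/G$,
$\bar A=A/(\ell)$ and $C=A/(\ell,\ell')$, so that $C\cong A'$. By
\eqref{trunc}, the parts of $B$ and of $\bar A/\ell'\qq\bar A$ of
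$x$-degree at least $2$ are the same $A$-module. Since
$\qq\bar A\cap\ell'\bar A=\ell'\qq\bar A$, the ring
$\bar A/\ell'\qq\bar A$ contains the submodule
\[
\qq\bar A/\ell'\qq\bar A\cong\qq C .
\]
Let $F\in\qq C$ be nonzero of degree $(N,1)$, and let $J\subset C$ have
Hilbert function $H'$. Then $FJ\subset FC$ are submodules of $B$, and
\begin{equation}\label{shape}
R=B/FJ
\end{equation}
is a quotient of $A$ with Hilbert function $H$. The function $H$ is
admissible, because $G$ has height $2$ and contains $\ell^2$.

Second, we show that every quotient $A/I$ with Hilbert function $H$ has
the form \eqref{shape}. The functions $H$ and $H_a$ agree in total
degrees at most $N$. So $I$ contains an ideal $G$ with Hilbert function
$H_a$, and $G$ is split or degenerate by Proposition \ref{classify}. We
keep the notation above. The module $L=I/G$ satisfies
$\dim L_{(i,j)}=E(i-N,j-1)$. It lives in $x$-degrees at least $2$, so we
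may regard it as an ideal of $\bar A/\ell'\qq\bar A$.

Fix a $y$-degree. In that degree $\bar A/\qq\bar A$ is a free module
over $K[x]/(\ell)$, which is a polynomial ring in $p-1$ variables. In
the same degree $L$ has Krull dimension at most $p-2$, as its Hilbert
function shows. Hence $L$ maps to zero in $\bar A/\qq\bar A$. Thus $L$
is an ideal of $C$ contained in $\qq C$.

Ideals with Hilbert function $H'$ have height at least $2$. So Lemma
\ref{gcd} gives $L=FJ$, where $\deg F=(N,1)$ and $J$ has Hilbert
function $H'$. The ideal $J$ contains a nonzero element of $y$-degree
$0$, so it is not contained in the prime ideal $\qq C$. Therefore
$F\in\qq C$, as required.

Finally, let $R$ be as in \eqref{shape}, and put $u=\depth C/J$ and
$v=\depth B$. We claim that $\depth R=\min\{u,v\}$. Since $G$ and $J$
can be chosen independently, this will finish the proof. Let $n=p+q$.
Then $\depth C=n-2$, $u\leq n-4$ and $\depth J=u+1$. Up to shifts we
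have exact sequences
\begin{gather}
0\to C\to B\to B/FC\to0, \label{s1}\\
0\to C/J\to R\to B/FC\to 0, \label{s2}\\
0\to J\to B\to R\to 0. \label{s3}
\end{gather}
By \eqref{s1}, $\depth B/FC\geq\min\{v,n-3\}$. Then \eqref{s2} gives
$\depth R\geq\min\{u,v\}$. Let $\mm$ be the homogeneous maximal ideal of
$A$. If $v\leq u$, then $H^v_\mm(J)=0$, and by \eqref{s3} the nonzero
module $H^v_\mm(B)$ embeds in $H^v_\mm(R)$. If $u<v$, then
$H^{u-1}_\mm(B/FC)=0$, and by \eqref{s2} the nonzero module
$H^u_\mm(C/J)$ embeds in $H^u_\mm(R)$. This proves the claim.
\end{proof}

\begin{Theorem}\label{main}
Let $K$ be any field. Let $D\subset\NN$ have $k+1$ elements and largest
element $d$. Then there is an admissible Hilbert function $H$ on the
standard bigraded ring
\[
K[x_1,\dots,x_{d+2k+1},y_1,\dots,y_{d+1}]
\]
with $\cA_H=D$.
\end{Theorem}

\begin{proof}
We use induction on $k$. For $k=0$, take the Hilbert function of
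$(x_1,\dots,x_{d+1},y_1)$. It is admissible. Every ideal with this
Hilbert function is generated by $d+2$ independent linear forms, so its
quotient has depth $d$.

Let $k\geq1$ and choose $a\in D$ with $a<d$. Put $p=d+2k+1$ and $q=d+1$,
so that $p\geq3$ and $a\leq q-2$. By induction there is an admissible
$H'$, on the ring with $p-2$ and $q$ variables, such that
$\cA_{H'}=D\setminus\{a\}$. By Proposition \ref{classify}, the set
$\cA_{H_a}$ consists of $a$ and of at least one further number, and all
its further numbers are at least $\min\{p-1,q\}=d+1$. Hence the function
$H$ of Proposition \ref{nest} satisfies
\[
\cA_H=(D\setminus\{a\})\cup\{\min\{u,a\}:u\in D\setminus\{a\}\}.
\]
The second set lies in $D$ and contains $\min\{d,a\}=a$. So $\cA_H=D$.
\end{proof}

In the construction one can take $\ell=x_1$, $\ell'=x_2$,
$\qq=\qq'=(y_1,\dots,y_h)$ and $F=x_3^Ny_1$. Hence every element of $D$
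is attained by a monomial ideal. By adding variables which belong to the
ideals, one gets the same theorem for standard $\NN^r$-gradings for
every $r\geq2$.

\section{Weights, prime ideals and smooth varieties}

Let $A$ be $\NN^r$-graded as in the introduction, and let $w$ be a
vector of $r$ positive integers. Giving an element of degree $\alpha$
the weight $w\cdot\alpha$ makes $A$ a weighted polynomial ring. A
Hilbert function $H$ then induces a weighted Hilbert function $H^w$.

\begin{Lemma}\label{specialize}
Let $H$ and $N\geq1$ be as in Lemma \ref{finite}, and let $M>N$. Let
$w=(M,M+1)$ if $r=2$, and let $w=(M^2,M^2+1,M^2+M)$ if $r=3$. Then the
weighted homogeneous ideals with Hilbert function $H^w$ are exactly the
$\NN^r$-graded ideals with Hilbert function $H$.
\end{Lemma}

\begin{proof}
Suppose that $|\alpha|\leq N$ and $w\cdot\beta=w\cdot\alpha$. Since
$w\cdot\alpha<w_1(|\alpha|+1)$, we have $|\beta|\leq N$. Comparing the
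digits of the common weight in base $M$, we get $\beta=\alpha$. Thus
$A_\alpha$ is an entire weight space whenever $|\alpha|\leq N$.

Let $I$ have weighted Hilbert function $H^w$. Its components in these
weight spaces generate an $\NN^r$-graded ideal whose Hilbert function
agrees with $H$ in total degrees at most $N$. By Lemma \ref{finite}, $I$
contains an $\NN^r$-graded ideal with Hilbert function $H$. The two
ideals have the same weighted Hilbert function, so they are equal. The
converse is clear.
\end{proof}

Theorem \ref{main} and Lemma \ref{specialize} give the following.

\begin{Corollary}\label{weights}
Let $D\subset\NN$ be finite and nonempty. For all large $M$ there is a
polynomial ring with variables of degrees $M$ and $M+1$, and a Hilbert
function $H$ on it, such that $\cA_H=D$.
\end{Corollary}

To reach prime ideals we use a variant of the Rees-like algebras
$A[It,t^2]$ of McCullough and Peeva \cite{MP}.

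\begin{Theorem}\label{primes}
Let $D$ be a finite nonempty set of positive integers. Then there is a
weighted polynomial ring $T$ over $K$ and a Hilbert function on $T$ such
that the numbers $\depth T/P$, for the prime ideals $P$ with this
Hilbert function, form exactly the set $D$.
\end{Theorem}

\begin{proof}
By Theorem \ref{main}, choose a bigraded ring $A$ and an admissible $H$
with $\cA_H=\{e-1:e\in D\}$. By Lemma \ref{finite}, the ideals with
Hilbert function $H$ are generated in total degrees at most some $N$.
Give an element of $A_{(i,j)}$ the degree $(i,j,0)$. Let $T$ be obtained
from $A$ by adjoining
\begin{itemize}
\item variables $z_2$ and $z_3$ of degrees $(0,0,2)$ and $(0,0,3)$, and
\item for each $(i,j)$ with $i+j\leq N$, exactly
$\dim A_{(i,j)}-H(i,j)$ variables of degree $(i,j,1)$.
\end{itemize}
There is no variable of degree $(0,0,1)$.

Let $\deg t=(0,0,1)$. For an ideal $J\subset A$ with Hilbert function
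$H$, the domain
\[
R(J)=A\oplus Jt\oplus At^2\oplus At^3\oplus\cdots\subset A[t]
\]
is a graded quotient of $T$. Its Hilbert function $\widetilde H$ does
not depend on $J$. The ring $A[t]$ is a finite Cohen--Macaulay
$R(J)$-module of dimension $\dim A+1$, and $A[t]/R(J)\cong A/J$. Hence
$\depth R(J)=\depth A/J+1$.

Conversely, let $R=T/P$ be a domain with Hilbert function
$\widetilde H$. Write $R=\bigoplus_kR_k$ according to the third
coordinate of the degree. The ring $R_0$ is a quotient of $A$ with the
Hilbert function of $A$, so $R_0=A$. The variables $z_2$ and $z_3$ are
the only monomials of their degrees, so they are nonzero in $R$. As
$\widetilde H(0,0,6)=1$, we have $z_3^2=cz_2^3$ in $R$ with
$0\neq c\in K$.

Put $t=z_3/z_2$ in the fraction field of $R$. Then $z_2=t^2/c$ and
$z_3=t^3/c$. For $k\geq2$ the module $R_k$ contains $At^k$, and equality
holds by comparing Hilbert functions. From $R_1t^2\subset At^3$ we get
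$R_1=Jt$ for an ideal $J$ of $A$, and $J$ has Hilbert function $H$. Thus
$R\cong R(J)$.

So the prime ideals with Hilbert function $\widetilde H$ give exactly
the depths in $D$. Lemma \ref{specialize} with $r=3$ completes the
proof.
\end{proof}

A single gap of any length does not need large weights. For example, the
weights $2$ and $3$ suffice.

\begin{Proposition}
Let $0<b<c$ be integers such that $b$ does not divide $c$, and let
$d\geq2$. Grade $A=K[x_1,\dots,x_{d+1},y_1,\dots,y_d]$ by $\deg x_i=b$
and $\deg y_j=c$. Let $H$ be the weighted Hilbert function of
$G=x_1\xx+x_2(y_1,\dots,y_d)$. Then $\cA_H=\{0,d\}$.
\end{Proposition}

\begin{proof}
Split ideals of level $0$ give depth $d$, because both outer terms of
\eqref{splitseq} have depth $d$. Degenerate ideals of level $0$ give
depth $0$. So $\{0,d\}\subset\cA_H$.

Let $I$ have Hilbert function $H$. The only bidegrees of weights $2b$
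and $b+c$ are $(2,0)$ and $(1,1)$. Hence $V=I_{2b}$ and $W=I_{b+c}$
generate a bigraded ideal $J\subset I$. The only bidegree of weight $3b$
in which $G$ is nonzero is $(3,0)$, so
$\dim J_{(3,0)}\leq\dim G_{(3,0)}$. Since $G\cap K[x]$ is a lexsegment
ideal, the theorems of Macaulay and Gotzmann
\cite[Theorems 4.2.10 and 4.3.3]{BH} show that $VK[x]$ has the Hilbert
function of $G\cap K[x]$. By Lemma \ref{gcd}, $V=\ell X$ for some
$\ell\in X$.

The bidegrees of weight $b+2c$ in which $G$ is nonzero are $(1,2)$ and
possibly one of the form $(i,0)$. In the latter, $J$ and $G$ have the
same dimension. Therefore $\dim YW\leq\binom{d+1}{2}$.

Fix a monomial order on $X\otimes K[y]$. Suppose that $d_i$ of the $d$
initial monomials of $W$ lie in the component $x_iK[y]$. Then
$\dim YW\geq d^2-\sum_i\binom{d_i}{2}$. It follows that some $d_i$
equals $d$ and that equality holds. So all $S$-pairs reduce to zero, and
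$W$ generates a $K[y]$-module of rank one. By Lemma \ref{linear} (a),
$W=uY$ for some $u\in X$.

If $u\notin K\ell$, then $J$ is split and $I=J$. If $u\in K\ell$, then
$\ell$ is a nonzero socle element of $A/I$, and $\depth A/I=0$.
\end{proof}

We close with the standard grading. There the proof of \cite{MH} passes
to cones, which is not possible within the class of smooth varieties.
The exclusion of depths in the next result is a case of the
Cohen--Macaulay criterion of Dao, Ma and Varbaro \cite{DMV}, which
extends that of Murai and Terai \cite{MT}. We include a direct argument.

\begin{Proposition}
For each $d\geq4$ there is a Hilbert function $H$ with the following
property. The homogeneous coordinate rings of the smooth complex
projective varieties with Hilbert function $H$ attain the depths $2$ and
$d$, but no depth strictly between them.
\end{Proposition}

\begin{proof}
Let $Z_1$ be a product of two curves of genus $2$. Let $Z_0$ be
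Beauville's surface \cite[Chapter X]{Be}, an \'etale quotient of a
product of two smooth plane quintics with
$H^1(\cO_{Z_0})=H^2(\cO_{Z_0})=0$. Both surfaces have an ample canonical
class with self-intersection $8$, and both have $\chi(\cO)=1$. Embed them
by the same large multiple of the canonical class, and consider the
Segre embeddings of $Z_0\times\PP^{d-3}$ and $Z_1\times\PP^{d-3}$.

These varieties are projectively normal of dimension $m=d-1$, and they
have the same Hilbert function $H$. It agrees with the Hilbert
polynomial $P$ in all degrees $j\geq0$, and $P(-j)=0$ for
$1\leq j\leq m-2$. By Kodaira vanishing and the K\"unneth formula, the
first coordinate ring has depth $d$. The second has depth $2$, since
$H^1(\cO_{Z_1})\neq0$.

Let $V$ be a smooth variety with Hilbert function $H$ whose coordinate
ring has depth at least $3$. Let $V=V_m\supset\dots\supset V_2$ be
general linear sections with $\dim V_k=k$. For $k\geq3$, the number
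$\chi(\cO_{V_k}(-1))$ is a linear combination of
$P(-1),\dots,P(k-m-1)$, so it is zero. By Kodaira vanishing, all
cohomology of $\cO_{V_k}(-1)$ then vanishes. Consider the exact
sequences
\[
H^i(\cO_{V_k}(j-1))\to H^i(\cO_{V_k}(j))\to H^i(\cO_{V_{k-1}}(j)).
\]
By induction on $k$ and $j$, they give $H^i(\cO_V(j))=0$ for $i\geq3$
and $j\geq0$.

The depth assumption gives $h^0(\cO_V(j))=H(j)$ and $h^1(\cO_V(j))=0$.
Since $H(j)=P(j)$, we also get $h^2(\cO_V(j))=0$ for $j\geq0$. For $j<0$
the intermediate cohomology vanishes by Kodaira's theorem. Hence the
coordinate ring of $V$ has depth $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACD} A. Aramova, K. Crona and E. De Negri, Bigeneric initial
ideals, diagonal subalgebras and bigraded Hilbert functions,
\textit{J. Pure Appl. Algebra} \textbf{150} (2000), 215--235.

\bibitem{Be} A. Beauville, \textit{Complex Algebraic Surfaces}, second
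edition, Cambridge University Press, 1996.

\bibitem{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay Rings},
revised edition, Cambridge University Press, 1998.

\bibitem{CR} Y. Cid-Ruiz, Disconnected multigraded Hilbert schemes on
$\PP^2\times\PP^1$, arXiv:2608.07704.

\bibitem{DS} G. Dalzotto and E. Sbarra, On non-standard graded algebras,
arXiv:math/0506333.

\bibitem{DMV} H. Dao, L. Ma and M. Varbaro, Regularity, singularities
and $h$-vector of graded algebras, arXiv:1901.01116.

\bibitem{HNTT} H. T. H\`a, H. D. Nguyen, N. V. Trung and T. N. Trung,
Depth functions of powers of homogeneous ideals, arXiv:1904.07587.

\bibitem{HS} M. Haiman and B. Sturmfels, Multigraded Hilbert schemes,
\textit{J. Algebraic Geom.} \textbf{13} (2004), 725--769.

\bibitem{KMU} L. Katth\"an, J. J. Moyano-Fern\'andez and J. Uliczka,
Which series are Hilbert series of graded modules over polynomial
rings?, arXiv:1603.06215.

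\bibitem{MS} D. Maclagan and G. G. Smith, Smooth and irreducible
multigraded Hilbert schemes, arXiv:0811.3594.

\bibitem{MP} J. McCullough and I. Peeva, Counterexamples to the
Eisenbud--Goto regularity conjecture, \textit{J. Amer. Math. Soc.}
\textbf{31} (2018), 473--496.

\bibitem{MH} S. Murai and T. Hibi, The depth of an ideal with a given
Hilbert function, arXiv:math/0608188.

\bibitem{MT} S. Murai and N. Terai, $h$-vectors of simplicial complexes
with Serre's conditions, arXiv:0912.1089.

\bibitem{VT} A. Van Tuyl, The Hilbert functions of ACM sets of points in
$\PP^{n_1}\times\cdots\times\PP^{n_k}$, arXiv:math/0112186.

\end{thebibliography}
\end{document}
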